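\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\add}{\operatorname{\mathsf{add}}}
\newcommand{\Gen}{\operatorname{\mathsf{Gen}}}
\newcommand{\mods}{\operatorname{\mathsf{mod}}}
\newcommand{\proj}{\operatorname{\mathsf{proj}}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Last}{\mathsf{L}}
\newcommand{\Rays}{\mathsf{R}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rad}{rad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Braid group actions on $\tau$-exceptional sequences]{Braid group actions on $\tau$-exceptional sequences over arbitrary finite dimensional algebras}
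\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterise the finite dimensional algebras, $\tau$-tilting finite or not, over which mutation of $\tau$-exceptional sequences is a braid group action. This happens exactly when mutation is always defined and the associated sequences of bricks are closed under taking subsequences. It follows that a connected algebra of rank $n\geq 3$ without loops has such an action if and only if it is hereditary or a Nakayama algebra whose indecomposable projectives have length at least $n$. We also classify all examples whose quiver has an oriented cycle through several vertices, and show that Geiss--Leclerc--Schr\"oer algebras give transitive actions of every symmetrizable type.
\end{abstract}

\maketitle

\section{Introduction}

Crawley-Boevey \cite{CB93} and Ringel \cite{Rin94} proved that the braid group acts transitively on the complete exceptional sequences of a hereditary algebra. Other algebras may have no such sequences, and Buan and Marsh \cite{BM21} replaced them by $\tau$-exceptional sequences, which always exist. Buan, Hanson and Marsh \cite{BHM24} extended the classical mutation to this setting. They raised the question whether it is again a braid group action, and gave an example where it is not. Nonis \cite{Non25} obtained an action for acyclic quivers over commutative local algebras. Kaipel and Terland \cite{KT25} settled the question for connected Nakayama algebras of rank $n$: there is an action precisely when the algebra is hereditary or all indecomposable projectives have length at least $n$. Transitivity, in contrast, holds for all $\tau$-tilting finite algebras \cite{BHM25}.

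Here we treat arbitrary algebras. If $\Lambda$ is $\tau$-tilting infinite, then a mutation may be undefined, and mutation need not be transitive even in rank two \cite{BHM24}. We say that $\Lambda$ \emph{has a braid group action} if all mutations are defined, that is, $\Lambda$ is \emph{mutation complete}, and the mutations $\varphi_1,\dots,\varphi_{n-1}$ of complete $\tau$-exceptional sequences satisfy the braid relations. Each term $M$ of a $\tau$-exceptional sequence has a canonical brick quotient $\beta(M)$ \cite{DIJ19}. We call the resulting sequences of bricks \emph{brick sequences}; compare \cite{BaH22}.

\begin{theorem}[Theorem \ref{thm:criterion}]\label{thm:A}
The following are equivalent for a mutation complete algebra $\Lambda$.
\begin{enumerate}
\item $\Lambda$ has a braid group action.
\item On brick sequences, $\varphi_i$ always replaces $(b_i,b_{i+1})$ by a pair of the form $(?,b_i)$.
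\item Every subsequence of a brick sequence is a brick sequence.
\end{enumerate}
\end{theorem}

Following Crawley-Boevey, Kaipel and Terland isolated two conditions M1 and M2 which are together sufficient for the braid relations, though not necessary \cite[Prop.~3.6]{KT25}. Condition (2) is M1 with modules replaced by bricks. In this form it is necessary, and no second condition is needed.

The criterion strongly restricts the algebra. An algebra has a braid group action if and only if each block has one, and blocks of rank at most two always do (Remark \ref{rem:blocks}). So let $\Lambda$ be basic and connected of rank $n\geq3$, with indecomposable projectives $P_i=\Lambda e_i$ and simples $S_i$, and put $\Delta_i=\beta(P_i)$. The quiver of $\Lambda$ has an arrow $i\to j$ if $\Ext^1(S_i,S_j)\neq0$. We call $\Lambda$ \emph{weakly triangular} if every oriented cycle consists of loops.

\begin{definition}\label{def:cyclic}
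Put $R_i=e_i\Lambda e_i$. The algebra $\Lambda$ is \emph{of cyclic type} if its vertices can be indexed by $\mathbb Z/n$, and elements $\alpha_i\in e_{i+1}\Lambda e_i$ can be chosen, such that
\[0\neq e_j\Lambda e_i=R_jw_{ji}=w_{ji}R_i\qquad\text{for all } i,j.\]
Here $w_{ji}=\alpha_{j-1}\cdots\alpha_{i+1}\alpha_i$ is the product with fewer than $n$ factors, and $w_{ii}=e_i$.
\end{definition}

The model is the cyclic Nakayama algebra $C_n$ whose indecomposable projectives all have length $n$. Conditions of this shape were used by Aihara and Kase \cite{AK18,Kas17} to recognise algebras from their support $\tau$-tilting posets.

\begin{theorem}[Propositions \ref{prop:cyclic}, \ref{prop:cycles} and \ref{prop:triangular}]\label{thm:B}
Let $\Lambda$ be basic and connected of rank $n\geq3$.
\begin{enumerate}
\item If $\Lambda$ is not weakly triangular, then it has a braid group action if and only if it is of cyclic type. In this case it has the same $g$-vector fan as $C_n$.
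\item If $\Lambda$ is weakly triangular and has a braid group action, then every submodule of every $\Delta_i$ is filtered by the modules $\Delta_1,\dots,\Delta_n$.
\end{enumerate}
\end{theorem}

Part (1) covers all connected self-injective algebras of rank at least three, and so blocks of group algebras with at least three simples. It also shows that a connected $\tau$-tilting infinite algebra of rank at least three with a braid group action is weakly triangular. In the absence of loops, the list of Kaipel and Terland turns out to be complete among all algebras.

\begin{theorem}[Theorem \ref{thm:noloops}]\label{thm:C}
Let $\Lambda$ be basic and connected of rank $n\geq 3$, with no loops in its quiver. Then $\Lambda$ has a braid group action if and only if it is hereditary, or it is a Nakayama algebra whose indecomposable projectives have length at least $n$.
\end{theorem}

Over an algebraically closed field this applies to every connected algebra of finite global dimension and rank at least three \cite{Igu90}. Loops do produce further examples. Let $H=H(C,D,\Omega)$ be the algebra attached by Geiss, Leclerc and Schr\"oer \cite{GLS17} to a symmetrizable Cartan matrix, and let $\widetilde H$ be the corresponding hereditary algebra of \cite{GLS20}.

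\begin{theorem}[Theorem \ref{thm:GLS}]\label{thm:D}
There is a bijection, compatible with mutation, between exceptional sequences over $\widetilde H$ and $\tau$-exceptional sequences over $H$. Thus $H$ has a braid group action, which is transitive on complete sequences.
\end{theorem}

For weakly triangular algebras with loops, the characterisation we obtain is Theorem \ref{thm:A}. We do not give a list of these by quivers and relations.

The proofs rest on the convexity of the set of stability conditions for which a given brick is semistable. It allows us to deduce statements about all $\tau$-rigid modules from statements about the mutations of the regular module, even when the two are not connected by mutations. After recalling background in Section \ref{sec:background}, we develop this in Section \ref{sec:pairs} and prove Theorem \ref{thm:A} in Section \ref{sec:criterion}. Section \ref{sec:examples} establishes the actions for algebras of cyclic type and for $H$. Section \ref{sec:classification} contains the obstructions which complete Theorems \ref{thm:B} and \ref{thm:C}.

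\section{Background}\label{sec:background}

Throughout, $\Lambda$ is a basic finite dimensional algebra over an arbitrary field $k$, and its rank $n$ is the number of simple modules. Modules are finite dimensional left modules, taken up to isomorphism. We write $\Gen M$ for the quotients of modules in $\add M$, and $\T(M)$ for the smallest torsion class containing $M$. Perpendicular categories $M^\perp$ and ${}^\perp M$ refer to $\Hom$.

\subsection{$\tau$-tilting theory}
A \emph{support $\tau$-rigid object} is a basic object $U=M\oplus P[1]$ with $P$ projective and $\Hom(M,\tau M)=0=\Hom(P,M)$ \cite{AIR14}. We put $\Gen U=\Gen M$. This is a torsion class, and $f_U$ denotes the corresponding torsion-free quotient. For an indecomposable object $A$ we write $|A|$ for the underlying module, so that $|P[1]|=P$. We use the following facts.

\begin{enumerate}
\item[(F1)] The \emph{$\tau$-perpendicular subcategory} $J(U)=M^\perp\cap{}^\perp\tau M\cap P^\perp$ is wide. If $U$ has $r$ summands, then $J(U)$ is equivalent to the module category of an algebra of rank $n-r$ \cite{Jas15,DIRRT}. All notions can therefore be used inside $J(U)$, and $\tau$-perpendicular subcategories of $J(U)$ are $\tau$-perpendicular in $\mods\Lambda$ \cite{BH23}.

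\item[(F2)] There is a bijection $E_U$ from the indecomposable $A$ such that $A\oplus U$ is support $\tau$-rigid to the indecomposable support $\tau$-rigid objects of $J(U)$, and $J(A\oplus U)=J_{J(U)}(E_UA)$. If $A$ is a module outside $\Gen U$, then $E_UA=f_UA$. Otherwise $E_UA$ is a shifted projective. Moreover, $E_UA$ is a projective module in $J(U)$ if and only if $A$ is a summand of the Bongartz complement of $U$. This is always the case when $A$ is a projective module \cite{BM21,BH23}.

\item[(F3)] If no indecomposable summand of the $\tau$-rigid module $M$ is generated by the others, then ${}^\perp J(M)=\Gen M$ \cite[Thm.~2.14]{BHM24}. An indecomposable $\tau$-rigid module is determined by $\Gen M$, and hence by $J(M)$.

\item[(F4)] For $M$ indecomposable $\tau$-rigid, the quotient $\beta(M)$ of $M$ by the images of its radical endomorphisms is a brick with $\T(\beta(M))=\Gen M$. For any brick $b$, every nonzero map from a module in $\T(b)$ to $b$ is surjective \cite[Sec.~4]{DIJ19}. Consequently, a brick $m\in\T(b)$ with $\Hom(m,b)\neq0$ is isomorphic to $b$.
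\end{enumerate}

A sequence $(M_1,\dots,M_t)$ of indecomposable modules is \emph{$\tau$-exceptional} if $M_t$ is $\tau$-rigid and $(M_1,\dots,M_{t-1})$ is $\tau$-exceptional in $J(M_t)$. Iterating $J$ defines $J(M_1,\dots,M_t)$, and every $\tau$-perpendicular subcategory has this form. The sequence is \emph{complete} if $t=n$, and it can always be completed on the left. By (F3) and (F4), it is determined by its brick sequence $(\beta(M_1),\dots,\beta(M_t))$. A \emph{pair} will always mean a $\tau$-exceptional sequence of length two.

\subsection{Stability}
A \emph{weight} is a linear form $\theta$ on $K_0(\mods\Lambda)\otimes\mathbb R$. We write $\theta\sim\eta$ if $\theta$ is a positive multiple of $\eta$. A module $X$ is \emph{$\theta$-semistable} if $\theta(X)=0$ and $\theta(N)\leq0$ for all submodules $N$ \cite{Kin94}. For a module or subcategory $\W$, let $D(\W)$ be the set of weights for which $\W$ is semistable. It is a closed convex cone.

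For a module $M$ with minimal projective presentation $P^1\to P^0$, put
\[\theta_M(X)=\dim\Hom(P^0,X)-\dim\Hom(P^1,X)=\dim\Hom(M,X)-\dim\Hom(X,\tau M),\]
and put $\theta_{P[1]}=-\theta_P$. This identifies weights with $K_0(\proj\Lambda)\otimes\mathbb R$, and $\theta_M$ with the $g$-vector of $M$. If $M$ is $\tau$-rigid, then $\theta_M$ is positive on the nonzero modules in $\Gen M$, non-negative on ${}^\perp\tau M$ and non-positive on $M^\perp$.

\begin{enumerate}
\item[(F5)] The weights of the summands of a support $\tau$-rigid object $U$ span a simplicial cone. These cones form the \emph{$g$-vector fan}, which is complete if $\Lambda$ is $\tau$-tilting finite \cite{DIJ19}. For $\theta$ in the relative interior of the cone of $U$, the $\theta$-semistable modules form $J(U)$ \cite{BST19,Yur18}. The classes of the simple objects of $J(U)$ are a basis of the subspace annihilated by this cone. Restriction of weights to $J(U)$ maps the star of $U$ onto the $g$-vector fan of $J(U)$, and $\theta_A|_{J(U)}\sim\theta_{E_UA}$ \cite[Sec.~4]{Asa21}.
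\end{enumerate}

\begin{lemma}\label{lem:span}
Let $\V$ and $\V'$ be $\tau$-perpendicular subcategories of rank $r$. If $\V\cap\V'$ contains $r$ modules with linearly independent classes, then $\V=\V'$.
\end{lemma}

\begin{proof}
Let $\V'$ consist of the $\theta$-semistable modules. The $r$ classes span $K_0(\V)\otimes\mathbb R$. So $\theta$ vanishes on $\V$, and each simple object $S$ of $\V$ is a composition factor in $\V$ of one of the $r$ modules. A filtration of a $\theta$-semistable module by submodules of weight zero has semistable factors. Hence $S\in\V'$. Thus $\V\subseteq\V'$, and equality follows by symmetry.
\end{proof}

\subsection{Mutation of $\tau$-exceptional sequences}
For $Y$ indecomposable $\tau$-rigid in a given ambient category, put $Y_+=Y[1]$ if $Y$ is projective there, and $Y_+=Y$ otherwise. We recall right mutation $\psi$ from \cite[Sec.~3 and 4]{BHM24}.

Let $(X,M)$ be a pair and put $Q=E_M^{-1}(X_+)$. By (F2), $Q$ is not a projective module, so $Q=|Q|_+$. The pair is \emph{right regular} if $M\notin\Gen Q$, and then
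\[\psi(X,M)=(E_QM,|Q|).\]
Otherwise it is \emph{right irregular}, and then $X$ is not projective in $J(M)$. A pair $(B,C)$ is \emph{left irregular} if $C$ is a non-projective summand of the Bongartz complement of $E_C^{-1}(B)$. At most one left irregular pair has a given $\tau$-perpendicular subcategory. For a right irregular pair, $\psi(X,M)$ is defined when ${}^\perp J(X,M)$ is functorially finite, and it is then the left irregular pair $(B,C)$ with $J(B,C)=J(X,M)$. In all cases $\psi$ preserves $J$, and left mutation $\varphi$ is its inverse.

The operators $\psi_i$ and $\varphi_i$ mutate the terms $(M_i,M_{i+1})$ of a sequence inside $J(M_{i+2},\dots,M_t)$. Algebras which are $\tau$-tilting finite, hereditary or of rank two are mutation complete \cite[Cor.~0.4]{BHM24}. The relations $\psi_i\psi_j=\psi_j\psi_i$ for $|i-j|\geq2$ always hold, because $\psi$ preserves $J$; see \cite[Prop.~3.2]{KT25}. Hence a mutation complete algebra has a braid group action if and only if
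\begin{equation}\label{eq:braid}
\psi_1\psi_2\psi_1=\psi_2\psi_1\psi_2
\end{equation}
holds on $\tau$-exceptional triples in every $\tau$-perpendicular subcategory. In particular, the property passes to these subcategories.

\section{Mutation of $\tau$-exceptional pairs and stability}\label{sec:pairs}

In this section we express the condition that a mutation preserves a brick as a semistability condition. We then show that, for a given brick, finitely many of these conditions imply all the others.

Let $(B,Y)$ be a pair and $\W=J(B,Y)$. The cone $D(\W)$ lies in the plane of weights vanishing on $\W$, and interior and boundary are taken in this plane. Restriction to $J(Y)$ maps the plane onto $\mathbb R\theta_B$, with kernel $\mathbb R\theta_Y$.

\begin{lemma}\label{lem:sides}
Let $A\in\{Y,Y_+\}$. If $B$ is projective in $J(Y)$, then $\theta_A$ is in the interior of $D(\W)$. If not, then every element of $D(\W)$ restricts to a non-negative multiple of $\theta_B$, and $\theta_A$ is on the boundary.
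\end{lemma}

\begin{proof}
If $B$ is projective, the cones of $A\oplus E_A^{-1}(B)$ and $A\oplus E_A^{-1}(B[1])$ lie in $D(\W)$, on opposite sides of $\theta_A$. Suppose that an element of $D(\W)$ restricts to a negative multiple of $\theta_B$. Then $\W$ is semistable in $J(Y)$ for both $\theta_B$ and $-\theta_B$. So $\theta_B$ vanishes on all subobjects in $J(Y)$ of objects of $\W$, and these subobjects lie in $\W$. Thus $\W$ is a Serre subcategory of $J(Y)$. It is the perpendicular category of an indecomposable projective, which equals $B$ by (F3).
\end{proof}

For the next two results, let $\psi(X,M)=(B,C)$, and put $m=\beta(M)$, $b=\beta(B)$ and $\W=J(X,M)$.

\begin{lemma}\label{lem:step}
\begin{enumerate}
\item If $(X,M)$ is right irregular, then $B$ is not projective in $J(C)$.
\item We have $m\in{}^\perp\tau C$.
\item We have $\theta_{C_+}|_{J(M)}\sim\theta_{X_+}$. In particular $\theta_C$ and $\theta_M$ are linearly independent.
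\item We have $\theta_M(b)>0$. Moreover, $b\cong m$ if and only if $m\in\T(b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $Q=E_M^{-1}(X_+)$. Suppose first that the pair is right regular. Either $M\oplus C$ is $\tau$-rigid or $C$ is projective, which gives (2). Since $C_+=Q$ and $B=E_QM$, (F5) gives (3) and $\theta_M|_{J(C)}\sim\theta_B$.

Suppose now that it is right irregular, and put $B'=E_C^{-1}(B)$. Two distinct indecomposable $\tau$-rigid modules, each a summand of the Bongartz complement of the other, are both projective \cite[Lem.~1.11]{BHM24}. As $C$ is not projective, (1) follows from (F2). Both $E_CB'$ and $E_{B'}C$ are modules, so neither of $B'$ and $C$ generates the other. By (F3),
\[m\in{}^\perp J(M)\subseteq{}^\perp\W=\Gen(B'\oplus C)\subseteq{}^\perp\tau C,\]
which is (2). By Lemma \ref{lem:sides}, $\theta_C$ restricts on $J(M)$ to a non-negative multiple of $\theta_X$. If this multiple is zero, then $\theta_C$ is proportional to $\theta_M$, with positive factor by (2). Then $C=M$, $B=X$ and $B'=Q$. So $E_QM$ is both a module and a shifted projective, which is absurd. This proves (3). By (1), (3) and Lemma \ref{lem:sides}, we again have $\theta_M|_{J(C)}\sim\theta_B$.

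In both cases $\theta_M(b)>0$, so $\Hom(M,b)\neq0$. Since $M\in\T(m)$, we get $\Hom(m,b)\neq0$, and (4) follows from (F4).
\end{proof}

Since $\theta_M(m)>0$, every weight $\eta$ on $J(M)$ extends uniquely to a weight $\widehat\eta$ on $\mods\Lambda$ with $\widehat\eta(m)=0$.

\begin{proposition}\label{prop:step}
The following are equivalent.
\begin{enumerate}
\item[(a)] $b\cong m$.
\item[(b)] $\Hom(C,m)=0$.
\item[(c)] $m$ is $\widehat\theta_{X_+}$-semistable.
\end{enumerate}
They imply $\theta_{C_+}\sim\widehat\theta_{X_+}$, and they hold whenever $X$ is projective in $J(M)$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:step}(2), condition (b) is equivalent both to $m\in J(C)$ and to $\theta_C(m)=0$. So (a) implies (b). If (b) holds, then $m\in J(C)\cap{}^\perp\W\subseteq\Gen B$ by (F3) applied in $J(C)$. Hence $m\in\T(b)$, and (a) follows from Lemma \ref{lem:step}(4). Also, (b) and Lemma \ref{lem:step}(3) give $\theta_{C_+}\sim\widehat\theta_{X_+}$, and hence (c).

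Let $X$ be projective in $J(M)$. Then either $M\oplus C[1]$ is support $\tau$-rigid, or $C\in\Gen M$. In the first case (b) is clear. In the second, a nonzero map $C\to m$ is surjective by (F4). It would give $\Gen C=\Gen M$, contradicting $C\neq M$.

It remains to deduce (b) from (c) when $X$ is not projective. Put $\theta=\widehat\theta_X$.

Suppose that the pair is right regular, so that $X=f_MC$. Let $N$ be the image of a nonzero map $C\to m$. Since $M\notin\Gen C$, the submodule $N$ is proper, so $N\in M^\perp$ by (F4). Also $N\in\Gen C\subseteq{}^\perp\tau M$. Thus $N$ is a nonzero quotient of $X$ in $J(M)$, and $\theta(N)>0$. This contradicts (c).

Suppose that the pair is right irregular. We claim that $\theta\in D(\W)$. Let $Z'$ be a quotient of a module $Z\in\W$. Then $Z'\in{}^\perp\tau M$, so $f_MZ'$ is a quotient of $Z$ in $J(M)$, and $\theta(f_MZ')\geq0$. The torsion submodule of $Z'$ lies in $\T(m)$, on which $\theta$ is non-negative by (c). Hence $\theta(Z')\geq0$, proving the claim. By Lemma \ref{lem:step} we have $\theta_C=c\theta+d\theta_M$ with $c>0$ and $d\geq0$. If $d>0$, then $\theta_C$ is in the interior of $D(\W)$, contradicting Lemmas \ref{lem:step}(1) and \ref{lem:sides}. So $d=0$ and $\theta_C(m)=0$.
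\end{proof}

We next single out finitely many modules $X$. For a set $I$ of vertices, put $P_I=\bigoplus_{i\in I}P_i$. Let $P_i\to Q_i$ be the minimal left $\add(\bigoplus_{j\neq i}P_j)$-approximation, and let $P_i^*$ be the new summand in the mutation of $\Lambda$ at $P_i$ \cite{AIR14}. If $Q_i=0$, then $P_i^*=P_i[1]$. Otherwise $P_i^*$ is an indecomposable non-projective $\tau$-rigid module, with minimal presentation $P_i\to Q_i$ and Bongartz complement $\bigoplus_{j\neq i}P_j$. Let $\Ccal(\mods\Lambda)$ be the convex cone spanned by the weights
\[\theta_{P_i^*}=\theta_{Q_i}-\theta_{P_i}\qquad\text{and}\qquad\theta_{P_i[1]}=-\theta_{P_i}\qquad(1\leq i\leq n).\]

\begin{lemma}\label{lem:cone}
Put $\Ccal=\Ccal(\mods\Lambda)$.
\begin{enumerate}
\item If $P$ is projective and $P\to P^I$ is its minimal left $\add P_I$-approximation, then $\theta_{P^I}-\theta_P\in\Ccal$.
\item For every indecomposable $\tau$-rigid module $X$ we have $\theta_{X_+}\in\Ccal$.
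\end{enumerate}
\end{lemma}

\begin{proof}
(1) Replace each summand $P_i$ of $P$ with $i\notin I$ by $Q_i$, and repeat. At each stage we get a map $P\to P'$ through which all maps from $P$ to $\add P_I$ factor, and $\theta_{P'}-\theta_P\in\Ccal$. After $t$ steps, the components of this map in summands outside $\add P_I$ lie in the $t$-th power of the radical. They vanish for large $t$, and then $P^I$ is a summand of $P'$. The claim follows because $-\theta_{P_i}\in\Ccal$ for all $i$.

(2) We may assume that $X$ is not projective, so that $\T(X)=\Gen X$ contains no nonzero projective. We prove more generally that if $P^1\to P^0$ is a map of projectives with cokernel $X$, and $\T(X)$ contains no nonzero projective, then $\theta_{P^0}-\theta_{P^1}\in\Ccal$. Let $I$ be the set of $i$ such that $P_i$ is a summand of $P^0$. We use induction on the size of $I$, the case $I=\emptyset$ being clear.

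The map factors through a map $(P^1)^I\to P^0$, whose cokernel $X'$ is a quotient of $X$. So $\T(X')$ contains no nonzero projective, and the torsion-free quotient $F$ of $P_I$ with respect to $\T(X')$ is nonzero. Put $e=\sum_{i\in I}e_i$. Since $X'$ is presented in $\add P_I$, we have
\[\Hom_{e\Lambda e}(eX',eF)=\Hom_\Lambda(X',F)=0.\]
As $eF\neq0$, some $S_i$ with $i\in I$ is not a quotient of $X'$. After cancelling the summands on which $(P^1)^I\to P^0$ is an isomorphism, we therefore obtain a presentation of $X'$ with a smaller set $I$. By induction $\theta_{P^0}-\theta_{(P^1)^I}\in\Ccal$, and we conclude by (1).
\end{proof}

Finally, each module $P_i^*$ is one mutation away from a projective, by the following observation.

\begin{lemma}\label{lem:onestep}
Let $P\oplus C$ be $\tau$-rigid, with $P$ indecomposable projective and $C$ indecomposable non-projective. Then $(|E_PC|,P)$ is a right regular pair, and its right mutation has last term $C$.
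\end{lemma}

\begin{proof}
The Bongartz complement of $P$ is projective. So $E_PC$ is not a projective module in $J(P)$, which means $|E_PC|_+=E_PC$. Moreover $P\notin\Gen C$.
\end{proof}

\section{A criterion for the braid group relations}\label{sec:criterion}

The goal of this section is the following form of Theorem \ref{thm:A}.

\begin{theorem}\label{thm:criterion}
Let $\Lambda$ be mutation complete. The following are equivalent, where \textup{(2)} and \textup{(4)} are required in every $\tau$-perpendicular subcategory of $\mods\Lambda$.
\begin{enumerate}
\item $\Lambda$ has a braid group action.
\item If $\psi(X,M)=(B,C)$, then $\beta(B)\cong\beta(M)$.
\item Every subsequence of a brick sequence is a brick sequence.
\item For each indecomposable $\tau$-rigid $M$, the brick $\beta(M)$ is $\widehat\eta$-semistable for all $\eta\in\Ccal(J(M))$.
\end{enumerate}
\end{theorem}

The generators of $\Ccal(J(M))$ have the form $\theta_{X_+}$, and $D(\beta(M))$ is convex. So (2) and (4) are equivalent by Proposition \ref{prop:step} and Lemma \ref{lem:cone}(2). We compare (2) with each of the other two conditions.

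\begin{proposition}\label{prop:necessary}
Condition \textup{(1)} implies \textup{(2)}.
\end{proposition}

\begin{proof}
By induction on the rank, (2) holds in all proper $\tau$-perpendicular subcategories. It suffices to check (4) in $\mods\Lambda$ on the generators of $\Ccal(J(M))$. Put $m=\beta(M)$. The shifted projectives are covered by Proposition \ref{prop:step}. So let $X$ be one of the modules $P_i^*$ of the category $J(M)$, and let $\psi(X,M)=(B,C)$. By Lemma \ref{lem:onestep} there is a pair $(Z,P)$ in $J(M)$, with $P$ projective in $J(M)$, whose right mutation has last term $X$.

We evaluate \eqref{eq:braid} on $(Z,P,M)$ and record bricks. Each $\psi_1$ is computed in a proper subcategory, so it moves the second brick to the first position. Since $P$ is projective in $J(M)$, Proposition \ref{prop:step} gives
\[(Z,P,M)\xmapsto{\psi_2}(?,m,?)\xmapsto{\psi_1}(m,?,?)\xmapsto{\psi_2}(m,?,?).\]
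On the other hand,
\[(Z,P,M)\xmapsto{\psi_1}(?,X,M)\xmapsto{\psi_2}(?,B,C)\xmapsto{\psi_1}(\beta(B),?,?).\]
Hence $\beta(B)\cong m$, and $m$ is $\widehat\theta_X$-semistable by Proposition \ref{prop:step}.
\end{proof}

\begin{proposition}\label{prop:subsequences}
Conditions \textup{(2)} and \textup{(3)} are equivalent.
\end{proposition}

\begin{proof}
Assume (2). Applying $\varphi_{j-1},\dots,\varphi_1$ in turn to a brick sequence $(b_1,\dots,b_t)$ gives $(?,b_1,\dots,b_{j-1},b_{j+1},\dots,b_t)$. Dropping the first term proves (3).

Assume (3). It passes to $\tau$-perpendicular subcategories, by considering sequences with a fixed tail. So we may work in $\mods\Lambda$. Let $\psi(X,M)=(B,C)$, with $m$, $b$ and $\W$ as in Section \ref{sec:pairs}. By Proposition \ref{prop:step} we may assume that $X$ is not projective in $J(M)$.

By (3), $b=\beta(L)$ for an indecomposable $\tau$-rigid module $L$. Each simple object $s$ of $\W$ is the brick of a $\tau$-rigid object of $\W$, namely its projective cover in the Serre subcategory of $\W$ generated by $s$. So $(s,b,\beta(C))$ is a brick sequence, and hence so is $(s,b)$. Thus $\W\subseteq J(L)$, that is, $\theta_L\in D(\W)$.

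Write $\theta_L=c\theta_M+d\theta_C$. Evaluating at $b$ gives $c>0$, by Lemma \ref{lem:step}(4). Restricting to $J(M)$ gives $d\geq0$, by Lemmas \ref{lem:sides} and \ref{lem:step}(3). By Lemma \ref{lem:step}(2), $\theta_L$ is then positive on every nonzero quotient of $m$. Hence $f_Lm=0$, so $m\in\Gen L=\T(b)$. By Lemma \ref{lem:step}(4), $b\cong m$.
\end{proof}

\begin{proposition}\label{prop:sufficient}
Condition \textup{(2)} implies \textup{(1)}.
\end{proposition}

\begin{proof}
It suffices to prove \eqref{eq:braid} in $\mods\Lambda$. For a $\tau$-perpendicular subcategory $\W$ of corank two in some ambient category, let $\Last(\W)$ be the set of last terms of pairs $(B,Y)$ with $J(B,Y)=\W$. By (F3), $Y$ determines $B$. So $\psi$ induces a permutation $p$ of $\Last(\W)$, which has no fixed points by Lemma \ref{lem:step}(3). We call $Y$ regular or irregular according as $(B,Y)$ is right regular or right irregular.

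\emph{Step 1: reformulation.} Fix an indecomposable $\tau$-rigid module $M$ with brick $m$, and a $\tau$-perpendicular subcategory $\W$ of corank two in $J(M)$. For $Y\in\Last(\W)$ write
\[(B,Y,M)\xmapsto{\psi_2}(B,M_1,Y')\xmapsto{\psi_1}(M_2,B',Y').\]
By (2), both $M_1$ and $M_2$ have brick $m$. The subcategory $\V=J(B',Y')$ contains $\W$ and $m$, and $[m]$ is not in the span of $\W$. So $\V$ is independent of $Y$ by Lemma \ref{lem:span}, and hence so is $M_2$.

The map $Y\mapsto Y'$ from $\Last(\W)$ to $\Last(\V)$ is injective, since $\psi_1\psi_2$ is. It is also surjective: by (2), $\varphi_2\varphi_1$ sends any triple $(M_2,B'',Y'')$ with $J(B'',Y'')=\V$ to a triple ending in $M$. Relation \eqref{eq:braid} on $(B,Y,M)$ now reads
\begin{equation}\label{eq:commute}
p(Y)'=p(Y').
\end{equation}

\emph{Step 2: comparison of the two cones.} Identify weights on $J(M)$ with weights on $\mods\Lambda$ vanishing on $m$. Then the cone $D(\W)$, formed in $J(M)$, and the cone $D(\V)$, formed in $\mods\Lambda$, lie in the same plane. We have $D(\V)\subseteq D(\W)$. Proposition \ref{prop:step}, applied in $\mods\Lambda$ and in $J(Y')$, gives
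\begin{equation}\label{eq:rays}
\theta_{Y'_+}\sim\theta_{Y_+}\qquad\text{and}\qquad\theta_{B'_+}|_{J(Y,M)}\sim\theta_{B_+}.
\end{equation}
If $Y'$ is projective, then $\theta_{Y_+}$ is non-positive on $J(M)$, so $Y$ is projective in $J(M)$.

Let $\Rays(\W)$ consist of all $Y$ and $Y_+$ with $Y\in\Last(\W)$, and define $\Rays(\V)$ likewise. We identify these objects with the rays spanned by their weights. By the above, $\Rays(\V)\subseteq\Rays(\W)$, and the complement consists of projective modules of $J(M)$.

For $A\in\Rays(\W)$, let $(B,|A|)$ be the pair with $J(B,|A|)=\W$, and put $N(A)=E_A^{-1}(B_+)$. This belongs to $\Rays(\W)$ and is not a projective module. It lies on the side of $A$ consisting of the weights which restrict to positive multiples of $\theta_{B_+}$. It is the nearest member of $\Rays(\W)$ on that side, since $A\oplus N(A)$ spans a cone of the fan. The same description applies to $\V$. By \eqref{eq:rays} the two sides in question agree, and $N(A)\in\Rays(\V)$. Hence \emph{for $A\in\Rays(\V)$, the ray $N(A)$ is the same for $\V$ as for $\W$.}

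If $Y$ is regular, then $p(Y)_+=N(Y)$. By definition, $Y$ is irregular if and only if $Y\in\Gen N(Y)$, that is, $E_{N(Y)}Y$ is a shifted projective. By Lemma \ref{lem:sides}, this says that
\begin{equation}\label{eq:irregular}
N(Y)\text{ is in the interior of }D(\W),\quad\text{and}\quad N(N(Y))=Y.
\end{equation}
In that case $Y$ and $p(Y)$ are non-projective, and they span the two boundary rays of $D(\W)$, by Lemmas \ref{lem:sides} and \ref{lem:step}. The same statements hold for $\V$.

\emph{Step 3: the case where $Y$ and $Y'$ are both projective or both non-projective.} Here $Y$ and $Y'$ span the same ray. If $Y'$ is irregular, then so is $Y$, by \eqref{eq:irregular} and $D(\V)\subseteq D(\W)$.

Conversely, let $Y$ be irregular. Since $N(Y)$ is interior, it has a neighbour $A\in\Rays(\W)$ on the side away from $Y$. Suppose that $A$ is a projective module. Then $D(\W)$ contains the line $\mathbb R\theta_A$, so its boundary lies in this line. This is impossible, because the non-projective module $Y$ is on the boundary. Hence $A\in\Rays(\V)$. So $N(Y)$ is interior to $D(\V)$, and $Y'$ is irregular.

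If both are regular, then $p(Y)_+=N(Y)=p(Y')_+$ as rays, which gives \eqref{eq:commute}. If both are irregular, then both boundary rays of $D(\W)$ lie in $D(\V)$, so they are the boundary rays of $D(\V)$. Again \eqref{eq:commute} follows.

\emph{Step 4: the remaining case.} Here $Y$ is projective and $Y'$ is not. There are at most two such $Y$, since the weights of distinct indecomposable projectives are linearly independent. The two sides of \eqref{eq:commute} are bijections $\Last(\W)\to\Last(\V)$ which agree on all other elements. So they are equal, unless there are two such elements $Y_1,Y_2$ and
\[p(Y_1')=p(Y_2)',\qquad p(Y_2')=p(Y_1)'.\]
Suppose this happens. By Lemma \ref{lem:span}, $\W=J_{J(M)}(Y_1[1]\oplus Y_2[1])$, so $N$ interchanges $Y_1[1]$ and $Y_2[1]$. These are the rays of $Y_1'$ and $Y_2'$. If $Y_1'$ were regular, then $p(Y_1')=Y_2'$ and so $p(Y_2)=Y_2$, which is impossible. Thus $Y_1'$ is irregular, that is, $Y_1'\in\Gen Y_2'$. By symmetry $Y_2'\in\Gen Y_1'$, so $Y_1'=Y_2'$, a contradiction.
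\end{proof}

This completes the proof of Theorem \ref{thm:criterion}.

\begin{remark}\label{rem:blocks}
In rank at most two, (2) holds by Proposition \ref{prop:step}, because $X$ is projective in $J(M)$. Over a product of algebras, a pair in one factor is mutated in that factor, and a pair with terms in different factors is swapped; see \cite[Lem.~3.5]{KT25}. Hence an algebra has a braid group action if and only if each of its blocks of rank at least three has one.
\end{remark}

\section{Braid group relations for two classes of algebras}\label{sec:examples}

In this section we obtain braid group actions by comparison with $C_n$ and with hereditary algebras. Two algebras, possibly over different fields, \emph{have the same $g$-vector fan} if their fans agree for some numbering of the indecomposable projectives.

\begin{lemma}\label{lem:compare}
Let $\Lambda$ and $\Lambda'$ have the same $g$-vector fan. Then the fan induces a bijection $\X\mapsto\X'$ between their $\tau$-exceptional sequences. Suppose that $\Lambda'$ is mutation complete, and that either
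\begin{enumerate}
\item[(a)] the fan is finite, or
\item[(b)] $J(\X_1')=J(\X_2')$ implies $J(\X_1)=J(\X_2)$.
\end{enumerate}
Then $\Lambda$ is mutation complete, and the bijection commutes with mutation.
\end{lemma}

\begin{proof}
By (F5), the fan of $J(U)$ is the projection of the star of $U$. The cone of projectives of $J(U)$ is the one whose interior contains the image of $\theta_\Lambda$. So the fan determines the maps $E_U$, and which of their values are projective or shifted projective. It therefore determines which pairs are left or right irregular, and all regular mutations. A $\tau$-exceptional sequence is determined by the rays which its terms span in successive quotients of $K_0(\proj\Lambda)\otimes\mathbb R$. Matching these rays gives the bijection. A mutation at positions $i,i+1$ does not change the quotients and rays describing the other terms. So it remains to consider a right irregular pair $(X,M)$ in a $\tau$-perpendicular subcategory. Put $\W=J(X,M)$.

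In case (a), $\Lambda$ is $\tau$-tilting finite, hence mutation complete. The last term of $\psi(X,M)$ spans the boundary ray of $D(\W)$ other than that of $M$. To find it, start in the cone of $M\oplus E_M^{-1}(X)$, and pass to the adjacent cone as in Lemma \ref{lem:sides} whenever an interior ray is reached. This process ends at the required ray, and it depends only on the fan.

In case (b), let $(B,C)$ correspond to $\psi(X',M')$. It is left irregular, and $J(B,C)=\W$. As in the proof of Lemma \ref{lem:step}, the class ${}^\perp\W=\Gen(E_C^{-1}(B)\oplus C)$ is functorially finite. So $\psi(X,M)$ is defined and equals $(B,C)$. Every left irregular pair arises in this way, so $\varphi$ is also defined everywhere.
\end{proof}

\begin{proposition}\label{prop:cyclic}
An algebra of cyclic type and rank $n\geq3$ has the same $g$-vector fan as $C_n$, and it has a braid group action.
\end{proposition}

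\begin{proof}
We use two-term presilting complexes \cite[Sec.~3]{AIR14}. Consider the complexes $P_i$, $P_i[1]$ and $w_{ji}\colon P_j\to P_i$ for $i\neq j$. For $U=(P_j\to P_i)$ and $V=(P_l\to P_h)$, we have
\[\Hom(U,V[1])=e_j\Lambda e_h\big/\big(w_{ji}w_{ih}R_h+R_jw_{jl}w_{lh}\big).\]
If $U$ or $V$ is a stalk complex, then the group is zero for degree reasons, or it is given by the same formula with the corresponding summands omitted.

The nonzero bimodule $e_j\Lambda e_h$ is cyclic over a local ring on each side. Its maximal submodules $w_{jh}\rad R_h$ and $(\rad R_j)w_{jh}$ are proper sub-bimodules, so they coincide. The subspace $w_{ji}w_{ih}R_h$ is all of $e_j\Lambda e_h$ if the word $w_{ji}w_{ih}$ has fewer than $n$ letters. Otherwise it lies in this maximal submodule. The same holds for $R_jw_{jl}w_{lh}$. So the vanishing of $\Hom(U,V[1])$ depends only on the indices.

The algebra $C_n$ is of cyclic type, and the listed complexes are exactly its indecomposable two-term presilting complexes. Hence every cone in its fan is a cone in the fan of $\Lambda$. The fan of $C_n$ is complete, so the two fans agree. Now apply Lemma \ref{lem:compare}(a) and the braid relations for $C_n$ \cite[Thm.~1.1]{KT25}.
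\end{proof}

We turn to $H=H(C,D,\Omega)$, and recall the following from \cite{GLS20}. There is a $k[\![\epsilon]\!]$-order $\widehat H$ such that $H=\widehat H/\epsilon\widehat H$, and $\widetilde H=\widehat H[\epsilon^{-1}]$ is hereditary. An $\widehat H$-lattice has projective dimension at most one. Its reduction modulo $\epsilon$ is a \emph{locally free} $H$-module, and such modules also have projective dimension at most one. By \cite[Thm.~1.1]{GLS20}, each rigid $\widetilde H$-module $X$ is the localization of a unique rigid lattice $L_X$. The map $X\mapsto\overline X=L_X/\epsilon L_X$ is a bijection onto the rigid locally free $H$-modules, and it preserves indecomposability. By a lemma of Demonet in the same paper, these are exactly the $\tau$-rigid $H$-modules. A projective resolution of $L_X$ induces resolutions of $X$ and $\overline X$. So $H$ and $\widetilde H$ have the same $g$-vector fan.

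What we need in addition is that reduction preserves exceptional pairs. For integral representations of quivers, the analogous theory is due to Crawley-Boevey \cite{CB96}.

\begin{lemma}\label{lem:lattice}
If $(X,Y)$ is an exceptional pair over $\widetilde H$, then $\Hom(\overline Y,\overline X)=0=\Ext^1(\overline Y,\overline X)$.
\end{lemma}

\begin{proof}
Choose a universal extension $0\to L_X\to E\to L_Y^r\to0$, so that $\Ext^1(L_Y,E)=0$. It splits after inverting $\epsilon$. Let $L$ be the image of $E$ under a retraction $E[\epsilon^{-1}]\to X$. This is a lattice with localization $X$, so $\Hom(L_Y,L)=0$. It is a quotient of $E$, so $\Ext^1(L_Y,L)=0$.

Thus, for a projective resolution $0\to P^1\to P^0\to L_Y\to0$, the map $\Hom(P^0,L)\to\Hom(P^1,L)$ is bijective. It remains bijective modulo $\epsilon$. So $\Hom(\overline Y,-)$ and $\Ext^1(\overline Y,-)$ vanish on $L/\epsilon L$, which is locally free with the same rank vector as $\overline X$.

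We may now extend scalars to the algebraic closure of $k$. The locally free modules with this rank vector form an irreducible variety, in which the rigid module $\overline X$ has an open orbit \cite[Sec.~3]{GLS18}. The vanishing is an open condition, so it holds at $\overline X$.
\end{proof}

\begin{theorem}\label{thm:GLS}
Termwise reduction $\X\mapsto\overline\X$ is a bijection from exceptional sequences over $\widetilde H$ to $\tau$-exceptional sequences over $H$. The algebra $H$ is mutation complete, and the bijection commutes with mutation. Hence the braid group acts transitively on the complete $\tau$-exceptional sequences over $H$.
\end{theorem}

\begin{proof}
Let $\W\subseteq\mods H$ be $\tau$-perpendicular, and let $Z\in\W$ be rigid of projective dimension at most one over $H$. The functor $\Ext^1(Z,-)$ is right exact. So by \cite[Prop.~5.8]{AS81}, $Z$ is $\tau$-rigid in $\W$, and $J_\W(Z)$ consists of the objects of $\W$ on which $\Hom(Z,-)$ and $\Ext^1(Z,-)$ vanish. In particular, for $Z$ indecomposable, $\theta_Z$ restricts to a positive multiple of the weight of $Z$ in $\W$.

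By Lemma \ref{lem:lattice} and induction, $\overline\X$ is therefore $\tau$-exceptional, and its terms span the same rays as those of $\X$. So reduction is the bijection of Lemma \ref{lem:compare}.

If $J(\X_1)=J(\X_2)$, choose a complete exceptional sequence in this subcategory. Its reduction is a complete $\tau$-exceptional sequence in both $J(\overline\X_1)$ and $J(\overline\X_2)$, and its terms have linearly independent classes. The two subcategories are equal by Lemma \ref{lem:span}. So Lemma \ref{lem:compare}(b) applies. Over $\widetilde H$, mutation is the classical one \cite[Thm.~0.5]{BHM24}, which is a transitive braid group action \cite{Rin94}.
\end{proof}

\section{Obstructions for the remaining algebras}\label{sec:classification}

We now prove the necessary conditions in Theorems \ref{thm:B} and \ref{thm:C}. Until Theorem \ref{thm:noloops}, assume that $\Lambda$ has a braid group action. Then so does each factor algebra $\Lambda/\Lambda e\Lambda$, since its module category is $J(\Lambda e)$. Its quiver is a full subquiver of that of $\Lambda$. We identify $\Hom(P_j,P_i)$ with $e_j\Lambda e_i$. Note that $\Delta_i$ is the largest quotient of $P_i$ in which $S_i$ occurs only once as a composition factor.

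\begin{lemma}\label{lem:injective}
Let $j\neq i$.
\begin{enumerate}
\item The map $\Hom(Q_j,\Delta_i)\to\Hom(P_j,\Delta_i)$ is injective.
\item If $j$ can be reached from $i$ in the quiver, then $e_j\Delta_i\neq0$.
\item No oriented cycle with at least two vertices which avoids $i$ can be reached from $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), assume $Q_j\neq0$. The kernel is $\Hom(P_j^*,\Delta_i)$. By Lemma \ref{lem:onestep}, there is a pair ending in $P_i$ whose right mutation ends in $P_j^*$. By Theorem \ref{thm:criterion}, $\Delta_i\in J(P_j^*)$, so the kernel is zero.

If there is an arrow $l\to j$ with $l\neq j$, then $P_l$ is a summand of $Q_j$. By (1), some element of $e_j(\rad\Lambda)e_l$ then acts injectively from $e_l\Delta_i$ to $e_j\Delta_i$. This gives (2). A cycle as in (3) would give an element of $\rad\Lambda$ acting injectively on some $e_j\Delta_i\neq0$, which contradicts nilpotency.
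\end{proof}

The next lemma applies the criterion to a non-projective module.

\begin{lemma}\label{lem:simple}
Let $n\geq3$. Suppose that $Q_j\neq0$, and that $e_l\Delta_i\neq0$ for all $i,l\neq j$. Then $Q_j=P_l$ for some $l$, and the approximation $\alpha\in e_j\Lambda e_l$ satisfies $e_h\Lambda e_l=e_h\Lambda\alpha$ for all $h\neq l$. In particular, every arrow starting at $l$ is a loop or ends at $j$.
\end{lemma}

\begin{proof}
Put $M=P_j^*$ and $m=\beta(M)$. The indecomposable projectives of $J(M)$ are the $f_MP_i$ with $i\neq j$, and their weights are the restrictions of the $\theta_{P_i}$. By Lemma \ref{lem:injective}(1), $\Delta_i$ is a quotient of $f_MP_i$. So $\Hom(f_MP_l,f_MP_i)=e_lf_MP_i\neq0$ for all $i,l\neq j$. By Lemma \ref{lem:cone}(1) with $I=\{i\}$, the cone $\Ccal(J(M))$ therefore contains the restriction of $\theta_{P_i}-\theta_{P_l}$ for all $i,l\neq j$.

For a submodule $N\subseteq m$, let $d_N=[N]-t[m]$, where $t\in\mathbb R$ is chosen so that $\theta_M(d_N)=0$. Then $\widehat\eta(N)=\eta(d_N)$ for every weight $\eta$ on $J(M)$. By Theorem \ref{thm:criterion}(4), the numbers $\theta_{P_i}(d_N)$ with $i\neq j$ are all equal. Moreover $\theta_{P_j}(d_N)=\theta_{Q_j}(d_N)$. Hence every $d_N$ is a multiple of a single vector $\delta$, all of whose coordinates in the basis of simples are nonzero.

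It follows that the classes of the composition factors of $m$ lie in the span of $[m]$ and $\delta$. So $m$ has at most two non-isomorphic composition factors. Each $d_N$ is a combination of their classes, and $n\geq3$, so $d_N$ has a zero coordinate. Thus $d_N=0$ for all $N$. Therefore $m$ has only one composition factor $S_l$ up to isomorphism. Being a brick, it is equal to $S_l$.

Now $\Gen M=\T(S_l)$ is the module category of the local algebra $\Lambda/\Lambda(1-e_l)\Lambda$, and $M$ is its indecomposable projective. Comparing with the minimal presentation $P_j\to Q_j$ of $M$ gives $Q_j=P_l$ and $\Lambda\alpha=\Lambda(1-e_l)\Lambda e_l$. This is the first claim. For $h\neq j,l$ it gives $e_h\Lambda e_l\subseteq\rad^2\Lambda$, which is the second.
\end{proof}

\begin{proposition}\label{prop:cycles}
If $\Lambda$ is connected of rank $n\geq3$ and is not weakly triangular, then it is of cyclic type.
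\end{proposition}

\begin{proof}
Let $Z$ be a shortest oriented cycle with at least two vertices. Apart from loops, the only arrows between vertices of $Z$ go from a vertex to its successor.

Suppose that $Z$ misses a vertex. Choose $j\notin Z$ adjacent to $Z$, and pass to the factor algebra with vertex set $Z\cup\{j\}$. By Lemma \ref{lem:injective}(3), there is no arrow from $j$ to $Z$. So there is an arrow from $Z$ to $j$, and $Q_j\neq0$. By Lemma \ref{lem:injective}(2), the hypotheses of Lemma \ref{lem:simple} hold. But the resulting vertex $l\in Z$ has an arrow to its successor in $Z$, a contradiction.

So $Z$ contains all vertices, which we index by $\mathbb Z/n$ along $Z$. By Lemma \ref{lem:injective}(2), all $e_j\Lambda e_i$ are nonzero, and Lemma \ref{lem:simple} applies to every $j$, necessarily with $l=j-1$. We obtain approximations $\alpha_{j-1}\colon P_j\to P_{j-1}$ with $e_j\Lambda e_{j-1}=R_j\alpha_{j-1}$. The approximation property says that $e_j\Lambda e_i=\alpha_{j-1}e_{j-1}\Lambda e_i$ for all $i\neq j$. Iterating gives $e_j\Lambda e_i=w_{ji}R_i$. In particular $\alpha_iR_i=R_{i+1}\alpha_i$ for all $i$, so also $w_{ji}R_i=R_jw_{ji}$.
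\end{proof}

\begin{proposition}\label{prop:triangular}
If $\Lambda$ is weakly triangular, then every submodule of $\Delta_i$ is filtered by the modules $\Delta_1,\dots,\Delta_n$.
\end{proposition}

\begin{proof}
Weak triangularity gives $\Hom(Q_i,\Delta_i)=0$. Together with Lemma \ref{lem:injective}(1), this shows that $\Hom(Q_t,N)\to\Hom(P_t,N)$ is injective for every vertex $t$ and every submodule $N\subseteq\Delta_i$. Let $N\neq0$ have minimal presentation $P^1\to P^0$, and let $I$ be the set of vertices occurring in $P^0$.

Suppose that $P^1$ has a summand $P_t$ with $t\notin I$. The map $P_t\to P^0$ factors through $Q_t$. The composite $Q_t\to P^0\to N$ vanishes on $P_t$, so it is zero, and $Q_t\to P^0$ lifts to $P^1$. Subtract the radical map $P_t\to Q_t\to P^1$ from the inclusion of $P_t$. The result is a split monomorphism whose composite with $P^1\to P^0$ is zero. This contradicts minimality. So $N$ is presented in $\add P_I$.

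Choose $j\in I$ from which no other vertex of $I$ can be reached. Then $\Hom(P_I,\rad\Delta_j)=0$, so $\Hom(N,\Delta_j)\to\Hom(N,S_j)$ is bijective. A surjection $N\to S_j$ therefore lifts to a surjection $N\to\Delta_j$. Its kernel is a shorter submodule of $\Delta_i$, and we conclude by induction.
\end{proof}

Propositions \ref{prop:cyclic}, \ref{prop:cycles} and \ref{prop:triangular} prove Theorem \ref{thm:B}. Part (1) of that theorem applies to connected self-injective algebras, as stated in the introduction. Indeed, a weakly triangular algebra has a vertex $j$ such that $P_j$ is supported at $j$. If $P_j$ is injective, then $j$ is an isolated vertex.

\begin{theorem}\label{thm:noloops}
Let $\Lambda$ be connected of rank $n\geq3$, with $\Ext^1(S,S)=0$ for every simple module $S$. Then $\Lambda$ has a braid group action if and only if it is hereditary, or it is a Nakayama algebra whose indecomposable projectives have length at least $n$.
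\end{theorem}

\begin{proof}
Hereditary algebras have a braid group action by \cite{CB93,Rin94} and \cite[Thm.~0.5]{BHM24}. The Nakayama algebras in the statement are of cyclic type, so they have one by Proposition \ref{prop:cyclic}; see also \cite[Thm.~1.2]{KT25}.

Conversely, suppose that $\Lambda$ has a braid group action. If it is weakly triangular, then its quiver is acyclic, so $\Delta_i=P_i$ for all $i$. By Proposition \ref{prop:triangular}, every $\rad P_i$ is projective, and $\Lambda$ is hereditary.

Otherwise $\Lambda$ is of cyclic type by Proposition \ref{prop:cycles}. Since there are no loops,
\[\rad(\Lambda e_i)=\Lambda(1-e_i)\Lambda e_i=\Lambda\alpha_i,\]
and likewise $\rad(e_{i+1}\Lambda)=\alpha_i\Lambda$. So the radical of each indecomposable projective, on either side, has simple top. Hence these projectives are uniserial, and $\Lambda$ is a Nakayama algebra. Each $P_i$ is sincere, so it has length at least $n$.
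\end{proof}

\end{document}
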